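\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\textbf{Keeping Den Hartog's Optimal Peak Bound\\ at All Forcing Amplitudes of a Duffing Oscillator}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper considers the largest amplification of a hardening Duffing oscillator fitted with a passive absorber, taken over all forcing amplitudes, all frequencies and all branches of solutions. The nonlinear tuned vibration absorber keeps this amplification near Den Hartog's level only until a detached resonance curve appears. An absorber with a nonlinear spring and a nonlinear damper is synthesized here in closed form. For mass ratios between 4\% and 50\%, every solution of the one-harmonic balance equations is proved to stay below the exact optimum of the linear equal-peak method, however large the forcing. For an undamped primary system this bound is the best possible. A restriction on the mass ratio is unavoidable: at 1.1\% or less, no choice of spring and damper attains the bound.
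\end{abstract}

\section{Introduction}

Lightweight structures are often driven to amplitudes at which their resonance frequencies drift, which complicates the design of vibration absorbers. For a linear host, the design problem was settled by the equal-peak method of Den Hartog and Brock \cite{DH,Brock} and by its exact version, due to Nishihara and Asami \cite{NA}. The method comes with a guarantee: the steady-state amplitude never exceeds $H$ times the static deflection, where $H$ depends only on the mass ratio. The present study asks whether the same guarantee can be given for a hardening host.

The closest answer so far is the nonlinear tuned vibration absorber (NLTVA) of Habib, Detroux, Vigui\'e and Kerschen \cite{Habib}, whose spring mirrors that of the host. For a Duffing oscillator, a cubic coefficient obtained by regression gives nearly equal peaks over a wide range of forcing amplitudes. The rule was later derived to first order in the nonlinearity and extended to polynomial springs \cite{Similarity}, to other host systems \cite{Sun} and to several modes \cite{Raze}. Its range is limited by a detached resonance curve (DRC) of large amplitude. In the benchmark of \cite{Habib}, the DRC appears near $0.12\,$N and merges with the second peak near $0.18\,$N. Detroux et al.\ \cite{Detroux} found that about 44\% more linear damping removes the DRC, at the cost of higher peaks. Cirillo et al.\ \cite{Cirillo} removed it with an additional quintic spring, and nonlinear damping was used for a similar purpose in nonlinear energy sinks \cite{Staros}. The findings of \cite{Detroux,Cirillo} are numerical and concern the shape of the response curves. To our knowledge, no design has been shown to keep the amplification below $H$ at all forcing amplitudes.

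This paper provides such a design. It retains the mirror idea of \cite{Habib} at small amplitudes and the idea of additional stiffening from \cite{Cirillo}. The stiffness and the damping are scaled together, so that the damping ratio remains optimal, and explicit conditions on the scaling law are derived. The resulting absorber is termed the uniformly tuned vibration absorber (UTVA). A second contribution is a lower bound valid for arbitrary springs and dampers, which shows that very light absorbers cannot offer the guarantee.

The analysis uses harmonic balance with one harmonic, as do the design procedures of \cite{Habib,Cirillo}. Within that model nothing is assumed small, and all solutions are covered, whether stable or unstable, connected or detached. Higher harmonics and quasiperiodic motions are outside the model. No simulation is used; all decimal values are evaluations of explicit formulas.

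Section 2 sets up the model and examines the linear absorber and the NLTVA. Section 3 synthesizes the UTVA and proves the bound. Section 4 discusses its performance and the limit on the mass ratio, and Section 5 concludes.

\section{The linear absorber and the NLTVA}

\subsection{Absorber coupled to a Duffing oscillator: harmonic balance}

With $r=x_1-x_2$, $k_{nl1}>0$ and $c_1\ge0$, the system is
\begin{equation}\label{eom}
\begin{aligned}
m_1\ddot x_1+c_1\dot x_1+k_1x_1+k_{nl1}x_1^3+g(r)+d(r,\dot r)&=F\cos\omega t,\\
m_2\ddot x_2-g(r)-d(r,\dot r)&=0.
\end{aligned}
\end{equation}
The spring force $g$ is continuous and odd. The damper force $d$ is continuous, even in $r$, odd in $\dot r$, and satisfies $d\,\dot r\ge0$. We set $\epsilon=m_2/m_1$, $\omega_{n1}=\sqrt{k_1/m_1}$, $\gamma=\omega/\omega_{n1}$ and $2\mu_1=c_1/(m_1\omega_{n1})$. Displacements are measured in units of $\ell=\sqrt{4k_1/(3k_{nl1})}$, and $f=F/(k_1\ell)$.

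Let $\hat x$ and $R$ be the complex amplitudes of $x_1$ and $r$, with the time origin chosen so that $R>0$, and let $A=|\hat x|$. The first harmonic of $(g+d)/(m_2\omega_{n1}^2\ell)$ has the form $(K+i\gamma C)R$. The equivalent stiffness $K$ depends on $R$ only, and $C\ge0$ is the equivalent damping. Balancing the second equation of (\ref{eom}) and the sum of both gives
\begin{equation}\label{HB}
\hat x=R\left(1-\frac{K}{\gamma^2}-i\frac{C}{\gamma}\right),\qquad
f=\left|\left(1+A^2-(1+\epsilon)\gamma^2+2i\mu_1\gamma\right)\hat x+\epsilon\gamma^2R\right|.
\end{equation}
As in \cite{Cirillo}, each pair $(R,\gamma)$ defines one solution, and every solution is obtained in this way. The performance index is the worst amplification
\begin{equation}
\Gamma=\sup_{R>0,\ \gamma>0}\ \frac{A}{f}.
\end{equation}
Thus the amplitude of $x_1$ is at most $\Gamma F/k_1$ on every branch, for all $F$ and $\omega$.

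\subsection{Linear absorber coupled to a linear oscillator}\label{lin}

For an undamped linear host, Nishihara and Asami \cite{NA} determined the least peak amplification $H$ over all linear absorbers $K=\lambda^2$, $C=2\mu_2\lambda$. Their formulas become rational in $\theta=\sqrt{4+3\epsilon}-2$. With $D=3\theta^2+16\theta+24$ and $p=8(\theta+3)/D$, they read
\begin{equation}\label{opt}
\begin{aligned}
\Lambda&:=(1+\epsilon)\lambda^2=\frac{p}{\theta+1},&
\delta&:=4\mu_2^2=\frac{3\theta(3\theta+8)}{4(\theta+1)(\theta+3)},\\
h^2&:=\frac1{H^2}=1-p^2=\frac{3\theta(3\theta+8)(\theta+4)^2}{D^2},&
\eta&:=\frac{\epsilon}{1+\epsilon}=\frac{\theta(\theta+4)}{(\theta+1)(\theta+3)}.
\end{aligned}
\end{equation}
From now on $\lambda$ and $\mu_2$ denote these optimal values. If $\mu_1=0$, letting $R\to0$ in (\ref{HB}) shows that $\Gamma\ge H$ for any absorber that can be linearized about a stable rest position. The value $H$ is therefore the natural target.

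Let $u=K/\gamma^2$. The optimal linear system has $A^2/R^2=\alpha$ and $f/A=|1-W|$, where $W=X-iJ$ and
\begin{equation}\label{W}
\alpha=(1-u)^2+\delta u,\qquad
X=\frac{\Lambda}{u}\left(1+\frac{\eta(u-1)}{\alpha}\right),\qquad
J=\frac{\Lambda\eta\sqrt\delta}{\alpha\sqrt u}.
\end{equation}
The equal-peak property can be written as an identity. Expansion of $u^2\alpha\,(|1-W|^2-h^2)$ gives
\begin{multline*}
p^2u^4-\left[2\Lambda+p^2(2-\delta)\right]u^3+\left[p^2+2\Lambda(2-\delta-\eta)+\Lambda^2\right]u^2\\
-\Lambda\left[2(1+\Lambda)(1-\eta)-\Lambda\delta\right]u+\Lambda^2(1-\eta)^2 .
\end{multline*}
On substituting (\ref{opt}), this polynomial equals $p^2Q^2$, with
\[
Q=u^2-\frac{\theta^2+12\theta+24}{4(\theta+1)(\theta+3)}\,u+\frac{3}{(\theta+1)^2(\theta+3)}.
\]
Hence
\begin{equation}\label{ident}
|1-W|^2=h^2+E^2,\qquad E=\frac{p\,|Q|}{u\sqrt\alpha},
\end{equation}
and the two peaks are the roots of $Q$.

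\subsection{NLTVA coupled to a Duffing oscillator}\label{cubic}

The benchmark of \cite{Habib} has $m_1=1\,$kg, $k_1=1\,$N/m, $k_{nl1}=1\,$N/m$^3$, $\mu_1=0.001$ and $\epsilon=0.05$. Then $\lambda^2=0.90701$, $2\mu_2\lambda=0.25512$ and $h=0.15606$, so that $H=6.41$. An NLTVA with cubic coefficient $k_{nl2}$ has $C=2\mu_2\lambda$ and $K=\lambda^2+\beta R^2$, where $\beta=k_{nl2}/(\epsilon k_{nl1})$. Equations (\ref{HB}) give $f/A=|P+iI|$, with
\[
P=1+aR^2-1.05\gamma^2+0.05\,\frac{\gamma^2-K}{a},\qquad I=0.05\,\frac{C\gamma}{a}+0.002\gamma,
\]
and $a=(1-K/\gamma^2)^2+C^2/\gamma^2$.

The tuning rule of \cite{Habib} is $\beta=2\epsilon/(1+4\epsilon)=1/12$. For $\gamma=2$ and $R^2=7.2$, one finds $a=0.4047$, $P=0.022$ and $I=0.067$. This solution has an amplitude of $1.97\,$m at $F=0.139\,$N, an amplification of about 14.

No other value $\beta\ge0$ attains the target either. Suppose first that $\beta\le0.14$, and take $\gamma=5$ and $R^2\le53$. Then $y=1-K/25$ lies in $(2/3,1)$ and $a>4/9$. We have $P<0$ at $R=0$, whereas at $R^2=53$
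\[
P\ge53y^2+\frac{1.25y}{y^2+0.003}-25.25>0,
\]
because the middle expression increases for $y\ge2/3$ and is positive at $y=2/3$. At an intermediate zero of $P$, $f/A=I<0.154<h$.

Suppose next that $\beta>0.14$, and choose $R$ such that $K=1.5$, which requires $R^2<4.24$. At $\gamma^2=1.24$, $a=0.09645$ and $P<-0.02$, while $P\to+\infty$ as $\gamma\to0$. Since $a$ decreases with $\gamma$ in this interval, $f/A=I<0.150<h$ at a zero of $P$.

Thus $\Gamma>H$ for every cubic coefficient. A soft cubic spring fails at high frequency, and a stiff one fails at the first peak.

\section{The uniformly tuned vibration absorber (UTVA)}

These two failures suggest an absorber that starts like the NLTVA and stiffens faster afterwards. Throughout this section, $0.04\le\epsilon\le0.5$, so that $0.0297\le\theta\le0.35$ and $1/26\le\eta\le1/3$.

\subsection{Synthesis of the spring and of the damper}\label{synth}

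We prescribe
\begin{equation}\label{law}
K=\lambda^2\sigma(z),\qquad C=2\mu_2\lambda\sqrt{\sigma(z)},\qquad z=sR^2,\qquad s=1.1\,\frac{\eta\sqrt\delta}{h},
\end{equation}
where the scaling law $\sigma$ is to be chosen. The damping ratio equals $\mu_2$ at every amplitude. The factor 1.1 is a convenient choice, not an optimized one.

The forces that realize (\ref{law}) follow from the classical inversion of a describing function \cite{Gelb}. For an even $C^1$ function $\Phi(\rho)$, define
\begin{equation}\label{abel}
\mathcal T\Phi(r)=\frac r2\int_0^{\pi/2}\left(3\Phi+\rho\Phi'\right)\big|_{\rho=r\sin\phi}\,\sin^3\phi\;\mathrm d\phi .
\end{equation}
The first harmonic of $\mathcal T\Phi(\rho\cos\omega t)$ is $\Phi(\rho)\rho\cos\omega t$. This follows from Wallis' integrals for $\Phi=\rho^{2j}$, and from polynomial approximation in general. Regard $\sigma$ as a function of the dimensional amplitude $\rho=\ell R$ through $z=\rho^2/L^2$, with $L^2=\ell^2/s$. Then (\ref{law}) is realized by
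\begin{equation}\label{forces}
g(r)=k_2\,\mathcal T\sigma(r),\qquad d(r,\dot r)=c_2\,(\mathcal T\sqrt\sigma)'(r)\,\dot r,
\end{equation}
where $k_2=\epsilon\lambda^2k_1$ and $c_2=2\mu_2\sqrt{k_2m_2}$. Moreover,
\[
(\mathcal T\Phi)'(r)=\frac12\int_0^{\pi/2}\left(3\Phi+5\rho\Phi'+\rho^2\Phi''\right)\big|_{\rho=r\sin\phi}\,\sin^3\phi\;\mathrm d\phi .
\]
The spring therefore has positive stiffness, and the damper is dissipative, whenever $\sqrt\sigma$ is positive, nondecreasing, convex, $C^1$ and piecewise $C^2$ in $\rho\ge0$.

\subsection{Estimates for the linear design}

Three groups of estimates will be needed. The first is
\begin{equation}\label{E1}
0.64\le\frac\eta\delta\le\frac23,\qquad 0.138<h<0.5,\qquad \max(0.6,\,1-h)\le\frac{\Lambda}{1.1},\qquad\Lambda<1 .
\end{equation}
Indeed, $\eta/\delta=4(\theta+4)/(9\theta+24)$. Comparing coefficients in
\begin{align*}
D^2&=9\theta^4+96\theta^3+400\theta^2+768\theta+576,\\
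2h^2D^2/\eta&=18\theta^4+192\theta^3+726\theta^2+1128\theta+576,\\
3h^2D^2/(2\theta)&=13.5\theta^3+144\theta^2+504\theta+576
\end{align*}
gives $\sqrt{\eta/2}\le h\le\sqrt{2\theta/3}$. Next, $\Lambda=(1-\eta)\left(1-\theta^2/(3D)\right)$, so that $\Lambda<1$ and $\Lambda/1.1\ge0.907(1-\eta)>0.6$. Finally, the concave function $\sqrt{\eta/2}+0.907(1-\eta)$ exceeds 1 at both $\eta=1/26$ and $\eta=1/3$.

The second estimate measures how fast the linear response falls beyond the second peak. With $b=\alpha/s$,
\begin{equation}\label{E2}
E\ge\frac{b-1.05}{N}\quad\text{for }0<u\le1,\qquad N:=\frac{\sqrt{\max(\delta,2/27)}}{ps}.
\end{equation}
To prove it, note that $\alpha-Q$ is affine in $u$, with positive slope $\theta(\theta+2)/[2(\theta+1)(\theta+3)]$. For $u\le1$ it is thus bounded by its value $s_1$ at $u=1$. From (\ref{opt}) and (\ref{law}),
\[
s_1=\frac{\theta(3\theta^2+13\theta+16)}{2(\theta+1)^2(\theta+3)},\qquad s=\frac{0.55\,\theta D}{[(\theta+1)(\theta+3)]^{3/2}},
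\]
so that
\[
\left(\frac{1.1s_1}{s}\right)^2=\frac{9\theta^5+105\theta^4+499\theta^3+1211\theta^2+1504\theta+768}{9\theta^5+105\theta^4+496\theta^3+1168\theta^2+1344\theta+576}\le\frac43 .
\]
Hence $s_1<1.05s$ and $Q\ge s(b-1.05)$. The cubic $27u^3-25u^2+2u+2$ is positive on $[0,1]$, its minimum being $0.017$ at $u=(25+\sqrt{463})/81$. It follows that
\[
u^2\alpha=u^2(1-u)^2+\delta u^3\le\tfrac2{27}(1-u^3)+\delta u^3\le\max(\delta,2/27),
\]
and (\ref{E2}) results from (\ref{ident}).

The third group is
\begin{equation}\label{E3}
N^2\le15,\qquad hN^2\le2.1,\qquad\text{and}\quad N^2\le9.5\ \text{ if }\epsilon\ge0.05 .
\end{equation}
Explicitly,
\[
N^2=\max\left\{\frac{3(3\theta+8)(\theta+1)^2}{77.44\,\theta},\ \frac{(\theta+1)^3(\theta+3)}{261.36\,\theta^2}\right\}.
\]
Both entries are positive combinations of powers of $\theta$. Therefore $N^2$ and $\sqrt{2\theta/3}\,N^2$ are convex in $\ln\theta$, and only end points need checking. At $\theta=0.0297$, $0.0371$ and $0.35$, $N^2$ equals $14.35$, $9.42$ and $1.83$, and $\sqrt{2\theta/3}\,N^2$ equals $2.02$, $1.48$ and $0.88$. As $\epsilon\ge0.05$ implies $\theta\ge0.0371$, (\ref{E3}) follows.

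\subsection{Extension of the equal-peak bound to all forcing amplitudes}

We now show that $\Gamma\le H$ if, for all $z>0$, the scaling law satisfies
\begin{gather}
\sigma\ge1,\qquad(1-z)\,\sigma\le1,\label{C1}\\
\sigma\ge Nz,\qquad\sigma+h\sqrt{\sigma^2-N^2z^2}\ge1+h+1.05z.\label{C2}
\end{gather}
Condition (\ref{C1}) prevents the absorber from becoming too stiff, and (\ref{C2}) prevents it from remaining too soft.

Fix $R$ and $\gamma$, and let $u=K/\gamma^2$. Because the damping ratio is constant, $A^2=\alpha R^2$ with the same $\alpha$ as in (\ref{W}). The equivalent stiffness of the host is then $\kappa=1+A^2=1+bz$. With $\nu=1/\sigma\le1$, Equations (\ref{HB}) give
\begin{equation}\label{goal}
\frac fA=|\kappa-\sigma W+2i\mu_1\gamma|\ge|\kappa-\sigma W|=\frac{|\kappa\nu-W|}{\nu},
\end{equation}
since the two imaginary parts $\sigma J$ and $2\mu_1\gamma$ have the same sign. We must prove that the right-hand side is at least $h$. If $\kappa\nu\ge1\ge X$ or $\kappa\nu<1\le X$, then $|\kappa\nu-W|\ge|1-W|\ge h$, which suffices. Two cases remain.

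\paragraph{Absorber softer than the host: $\kappa\ge\sigma$ and $X>1$.}
For $u\ge1$ we have $\alpha\ge\delta>\eta$, so that $X\le\Lambda<1$. Hence $u<1$, and (\ref{E2}) applies. The triangle inequality, (\ref{ident}) and the Cauchy--Schwarz inequality yield
\begin{align*}
|\kappa-\sigma W|&\ge\sigma\sqrt{h^2+E^2}-(\kappa-\sigma)\\
&\ge h\sqrt{\sigma^2-N^2z^2}+NzE+\sigma-1-bz\\
&\ge h\sqrt{\sigma^2-N^2z^2}+\sigma-1-1.05z\ \ge\ h .
\end{align*}
The frequency has dropped out, so this step also controls any DRC on this side.

\paragraph{Absorber stiffer than the host: $\kappa<\sigma$ and $X<1$.}
Here $\nu<1$. We may assume that $J<h\nu$, since otherwise $|\kappa\nu-W|\ge J\ge h\nu$. Set
\[
v=\sqrt u,\qquad\xi=\nu b,\qquad\xi_0=\frac{bJ}{h}=\frac{\Lambda}{1.1\,v}<\xi .
\]
Condition (\ref{C1}) means that $z\ge1-\nu$, so that
\begin{equation}\label{seg}
\kappa\nu\ge\nu+(1-\nu)\xi .
\end{equation}
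If $u\le1$, then $\xi>\Lambda/1.1\ge1-h$ by (\ref{E1}). Thus $0<1-\kappa\nu\le(1-\nu)h$, and $|\kappa\nu-W|\ge h-(1-\nu)h=h\nu$.

Let now $u>1$. We first establish that
\begin{equation}\label{key}
X-\xi_0\le J .
\end{equation}
With $y=v-1/v>0$, we have $\alpha=v^2(y^2+\delta)$. After multiplication by $v\alpha/\Lambda$, (\ref{key}) becomes
\begin{equation}\label{key2}
\left(v-\tfrac{10}{11}v^2\right)(y^2+\delta)+\eta y\le\eta\sqrt\delta .
\end{equation}
The relations $v^2=1+vy$ and $1+y/2\le v\le1+y/2+y^2/8$ give $v-\frac{10}{11}v^2\le\frac1{11}-\frac9{22}y-\frac{29}{88}y^2$. Since $\eta\le2\delta/3$, the left-hand side of (\ref{key2}) is at most
\[
\delta\left(\tfrac1{11}+\tfrac{17}{66}y-\tfrac{29}{88}y^2\right)+y^2\left(\tfrac1{11}-\tfrac9{22}y\right)\le0.1413\,\delta+0.00067\le0.153\,\delta .
\]
Here the two terms were maximized separately, and $\delta\ge3\eta/2\ge3/52$ was used. The right-hand side of (\ref{key2}) is at least $\delta\sqrt{0.64/26}>0.156\,\delta$. This proves (\ref{key}).

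Define $\phi,\psi\in(0,\pi/2)$ by $J=h\sin\phi=h\nu\cos\psi$. Then $\nu=\sin\phi/\cos\psi$ and $\xi=\xi_0/\cos\psi$, and $|1-W|\ge h$ gives $1-X\ge h\cos\phi$. It is enough to show that $\kappa\nu-X\ge h\nu\sin\psi$. By (\ref{seg}),
\[
\kappa\nu-X\ge h\nu\cos\phi-(1-\nu)(X-\xi),
\]
so a sufficient condition is
\begin{equation}\label{ang}
X-\xi\le J\,\frac{\cos\phi-\sin\psi}{\cos\psi-\sin\phi}=J\tan\left(\frac\pi4+\frac{\phi-\psi}2\right).
\end{equation}
The right-hand side is positive, so (\ref{ang}) holds if $X\le\xi_0$. Suppose that $X>\xi_0$. From $\alpha\ge2(u-1)\sqrt\delta$ and $\eta^2/\delta\le2/9$, we obtain $v<1.1\,(1+\eta/(2\sqrt\delta))<1.5$. Hence $\xi_0>0.4>h/2$, and (\ref{key}) gives
\[
X-\xi\le J-\xi_0\left(\frac1{\cos\psi}-1\right)\le J-\frac{h\psi^2}4 .
\]
On the other hand, the convexity of the tangent and $0<J\le h\phi$ give
\[
J\tan\left(\frac\pi4+\frac{\phi-\psi}2\right)\ge J-J(\psi-\phi)\ge J-\frac{h\psi^2}4,
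\]
because $\phi(\psi-\phi)\le\psi^2/4$. This proves (\ref{ang}), and therefore $\Gamma\le H$.

\subsection{Explicit tuning laws}

It remains to exhibit laws that satisfy (\ref{C1}) and (\ref{C2}). The first one is
\begin{equation}\label{star}
\sigma_*(z)=\frac1{1-z}\quad\text{for }z\le\tfrac12,\qquad\sigma_*(z)=4z\quad\text{for }z\ge\tfrac12 .
\end{equation}
It starts as the mirror law $1+z$ and ends as a cubic spring four times stiffer. Its square root is $C^1$, increasing and convex in $\rho$, so the absorber (\ref{forces}) is passive. Condition (\ref{C1}) and $\sigma_*\ge Nz$ follow from $4z(1-z)\le1$ and $N<4$.

For $z\le1/2$, multiply the second inequality of (\ref{C2}) by $1-z$ and use $\sqrt{1-x}\ge1-x$ on $[0,1]$. It suffices that
\[
z+h-0.05\ge hN^2z(1-z)^2 .
\]
As $h-0.05\ge0.63h$ and $hN^2\le2.1$, this holds if $N^2z\left[(1-z)^2-1/2.1\right]\le0.63$. The bracket is negative for $z\ge0.32$. For $z\le0.32$, the left-hand side is at most $15z(0.524-1.68z)<0.62$. For $z\ge1/2$, the second inequality of (\ref{C2}) reads $z\,(2.95+h\sqrt{16-N^2})\ge1+h$, and it is inherited from $z=1/2$.

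For $\epsilon\ge0.05$, a polynomial law can be used instead:
\begin{equation}\label{poly}
\sigma_P(z)=\left(1+\tfrac12z+\tfrac38z^2\right)^2=1+z+z^2+\tfrac38z^3+\tfrac9{64}z^4 .
\end{equation}
No coefficient exceeds 1, which gives (\ref{C1}). Treating $z\le2/3$ and $z\ge2/3$ separately shows that $\sigma_P/z\ge19/6>N$. Since $\sigma_P\ge1+z+z^2$, the rest of (\ref{C2}) is implied by
\[
\sqrt{\sigma_P^2-N^2z^2}\ge T:=1+\frac{0.05z-z^2}{h},
\]
and we have $\sigma_P^2-N^2z^2\ge S:=1+2z-(N^2-3)z^2$. The case $T\le0$ is trivial. If $T\ge1$, then $z\le0.05$ and $T^2\le(1+0.37z)^2\le1+z\le S$. If $0<T<1$, then $z<0.75$, and (\ref{E3}) gives $N^2-3-1/h<2$. Therefore $S-T^2\ge S-T\ge z(1.63-2z)>0$.

The outcome of this section is the following.

\medskip\noindent\textbf{Result 1.} \emph{Let $k_{nl1}>0$, $c_1\ge0$ and $0.04\le\epsilon\le0.5$. With the passive absorber defined by (\ref{forces}) and (\ref{star}), every solution of the harmonic balance equations (\ref{HB}) satisfies}
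\[
\text{amplitude of }x_1\ \le\ H\,\frac F{k_1}\qquad\text{\emph{for all} }F>0\text{ \emph{and} }\omega>0,
\]
\emph{where $H$ is the linear optimum (\ref{opt}). If $c_1=0$, then $\Gamma=H$, and no absorber that can be linearized about a stable rest position does better. For $0.05\le\epsilon\le0.5$, the same holds for the polynomial absorber obtained from (\ref{poly}), namely}
\begin{equation}\label{design}
\begin{aligned}
g(r)&=k_2r\left(1+\frac43\frac{r^2}{L^2}+\frac85\frac{r^4}{L^4}+\frac{24}{35}\frac{r^6}{L^6}+\frac27\frac{r^8}{L^8}\right),\\
d(r,\dot r)&=c_2\left(1+2\frac{r^2}{L^2}+3\frac{r^4}{L^4}\right)\dot r,\\
k_2&=\epsilon\lambda^2k_1,\qquad c_2=2\mu_2\sqrt{k_2m_2},\qquad L^2=\frac{20(1+\epsilon)\,k_1}{33\,\epsilon\mu_2H\,k_{nl1}} .
\end{aligned}
\end{equation}

For $c_1=0$, the two peaks are equal in the limit of small forcing. At finite forcing, the UTVA bounds their height but does not impose their equality. Likewise, DRCs are not excluded, but they must obey the same bound.

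\section{Performance of the uniformly tuned vibration absorber}

For the benchmark of Section \ref{cubic}, $s=0.0899$ and $L=3.85\,$m. In SI units, (\ref{design}) becomes
\begin{align*}
g&=0.0454\,r+4.08\times10^{-3}r^3+3.30\times10^{-4}r^5+9.54\times10^{-6}r^7+2.68\times10^{-7}r^9,\\
d&=\left(0.0128+1.72\times10^{-3}r^2+1.74\times10^{-4}r^4\right)\dot r .
\end{align*}
The linear coefficients are those of the NLTVA, and the cubic stiffness is about 2\% below its value $4.17\times10^{-3}$. The quintic stiffness lies in the interval $[1.2\times10^{-4},\,3.7\times10^{-2}]$ that was found numerically in \cite{Cirillo} to remove the DRC when the damper is linear. At $F=0.139\,$N, where the NLTVA admits a response of $1.97\,$m, no response of the UTVA exceeds $0.90\,$m. The amplification remains below 6.41 at every other forcing amplitude, which no cubic NLTVA with the optimal linear parameters achieves.

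For very strong forcing, the law $\sigma_*$ does better than the linear bound. Either $\nu\ge1/2$ or $\nu z=1/4$, and $\nu z\le1/4$ always. Hence $\kappa\nu=\nu+\nu zb$ is bounded away from zero and is at most $1+b/4$. Since $|W|\to\infty$ as $u\to0$ and $W\to0$ as $u\to\infty$, we have $|\kappa\nu-W|\ge\kappa\nu/2$ outside a compact interval of $u>0$. Inside that interval, $|\kappa\nu-W|\ge\kappa\nu J/|W|$, and $J/|W|$ has a positive minimum. By (\ref{goal}), $f\ge c\,(A+A^3)$ for some $c>0$ depending only on $\epsilon$. All responses therefore grow at most like $F^{1/3}$, the rate of the static deflection.

It is natural to ask whether another absorber could extend Result 1 to arbitrarily small mass ratios. Consider any spring and damper allowed in (\ref{eom}), any $\epsilon>0$, and the two frequencies at which $w=(1+\epsilon)\gamma^2$ equals $4/3$ and $4$. We claim that, at one of them, $A^2=w-1$ for some $R\le R_0=5/\sqrt3$. Indeed, $A$ is continuous in $R$ and tends to zero with $R$. If the claim failed, we would have $A<\sqrt{w-1}$ at $R=R_0$ for both frequencies. With $\tilde K=(1+\epsilon)K(R_0)$, the first equation of (\ref{HB}) would then give
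\[
\left|1-\tfrac34\tilde K\right|<\tfrac15\qquad\text{and}\qquad\left|1-\tfrac14\tilde K\right|<\tfrac35 .
\]
The first inequality requires $\tilde K<8/5$ and the second $\tilde K>8/5$, which is impossible.

At the solution just found, the second equation of (\ref{HB}) yields $f\le\eta wR_0+2\mu_1\gamma A$. For both frequencies, $w/A=4/\sqrt3$ and $\gamma\le2$, so that
\[
\frac fA\le\frac{20}3\eta+4\mu_1 .
\]
For $\mu_1=0$, this forces $\Gamma>H$ as soon as $h^2/\eta^2>400/9$. If $\epsilon\le0.011$, then $\theta\le0.00825$ and $D\le24.133$, and (\ref{opt}) gives
\[
\frac{h^2}{\eta^2}=\frac{3(3\theta+8)(\theta+1)^2(\theta+3)^2}{\theta D^2}\ge\frac{216}{\theta D^2}>44.9>\frac{400}9 .
\]

The order $1/\epsilon$ of this lower bound is attained by the Lanchester damper, for which $K=0$ and $C^2=2/[(1+\epsilon)(2+\epsilon)]$. Its peak on an undamped linear host is $1+2/\epsilon$ \cite{DH}. On the Duffing oscillator, $f/A\ge|1+A^2-X_L+iJ_L|$, where
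\[
X_L=\gamma^2+\frac{\epsilon C^2\gamma^2}{C^2+\gamma^2},\qquad J_L=\frac{\epsilon C\gamma^3}{C^2+\gamma^2}
\]
both increase with $\gamma$. Where $X_L\le1$, the term $A^2$ only enlarges the modulus. Where $X_L>1$, $J_L$ exceeds its value at $X_L=1$, which is at least $\epsilon/(2+\epsilon)$ by the linear result. The linear peak thus remains a bound, and we have proved the following.

\medskip\noindent\textbf{Result 2.} \emph{For every absorber of the form (\ref{eom}), $\Gamma\ge(20\eta/3+4\mu_1)^{-1}$. For an undamped primary system, the infimum of $\Gamma$ over all such absorbers satisfies}
\[
\frac{3(1+\epsilon)}{20\,\epsilon}\le\inf\Gamma\le1+\frac2\epsilon,
\]
\emph{and it is strictly greater than $H$ if $\epsilon\le0.011$.}

\medskip
Since $H\sim\sqrt{2/\epsilon}$ for small $\epsilon$, a very light absorber on a hardening host can improve the worst case of a plain damper by a bounded factor at most, however its spring is shaped.

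\section{Conclusion}

The aim of this study was to recover, for a Duffing oscillator, the guarantee that the equal-peak method offers for a linear one. Within the one-harmonic balance model, this is achieved by a passive absorber whose stiffness grows faster than the mirror law and whose damping ratio stays constant. The design is explicit for mass ratios from 4\% to 50\%, and polynomial from 5\% upward. It has no upper limit on the forcing amplitude, and its worst amplification is optimal for an undamped host. For mass ratios of 1.1\% or less, the same guarantee is impossible.

The mass ratios between 1.1\% and 4\% are not settled, and a damping ratio that varies with amplitude may narrow this gap. The stability of the solutions, the quasiperiodic motions and the effect of higher harmonics were not examined. Establishing a comparable bound for the full equations of motion remains an open problem.

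\end{document}
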